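\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\numberwithin{equation}{section}
\newcommand{\iR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\bf\Large Global strong solvability of fully nonlinear\\[2pt] subdiffusion problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove global existence of strong $L_p$-solutions, for data of arbitrary size, to fully nonlinear uniformly parabolic equations with a time derivative of order $\alpha\in(0,1)$. The principal part is convex in the Hessian and may depend on time, space, the solution and its gradient. The remaining terms may grow quadratically in the gradient. This extends Zacher's theorem on the operator $D_i(a_{ij}(u)D_ju)$, with the same data and the same range $p>N+2/\alpha$. An example shows that this threshold cannot be lowered. The proof rests on time fractional versions of the Aleksandrov maximum principle and the Krylov--Safonov estimate, a H\"older estimate for the gradient, and a nonlinear maximal $L_p$-regularity theorem, all of which are established here.
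\end{abstract}

\section{Introduction and main results}
Fix $\alpha\in(0,1)$, $T>0$, and a bounded domain $\Omega\subset\iR^N$, $N\ge2$, with boundary $\Gamma$ of class $C^2$. We are looking for strong solutions, on the whole interval $[0,T]$, of
\begin{align}
\partial_t^\alpha(u-u_0)&=H(t,x,u,Du,D^2u),\quad t\in(0,T),\ x\in\Omega,\nonumber\\
u&=g,\quad t\in(0,T),\ x\in\Gamma,\label{prob}\\
u|_{t=0}&=u_0,\quad x\in\Omega.\nonumber
\end{align}
Here $\partial_t^\alpha v=\partial_t(g_{1-\alpha}*v)$ is the Riemann--Liouville derivative, $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, and $D$ refers to the space variables.

Equations of time order less than one describe subdiffusion and transport in media with memory, see \cite{MK}. Zacher \cite[Theorem 1.1]{Z12} proved global strong solvability for $p>N+2/\alpha$ when the equation is
\begin{equation}\label{zach}
\partial_t^\alpha(u-u_0)=D_i\big(a_{ij}(u)D_ju\big)+f.
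\end{equation}
His argument uses the divergence form, through the De Giorgi--Nash theorem of \cite{Z13}, and it uses that the coefficients do not depend on $Du$. We remove both restrictions, and also the linearity in $D^2u$.

To state the assumptions, write $z=(t,x)$, $\Omega_T=(0,T)\times\Omega$ and $d(z,z')=\max\{|t-t'|^{\alpha/2},|x-x'|\}$. Fix $0<\nu\le\Lambda$. For a symmetric matrix $M$ let $\cM^+(M)$ and $\cM^-(M)$ be the supremum and the infimum of $A:M=\mathrm{tr}(AM)$ over $\nu I\le A\le\Lambda I$. A function $G(M)$ is called {\em elliptic} if
\[
\cM^-(M-M')\le G(M)-G(M')\le\cM^+(M-M'),
\]
and {\em admissible} if it is also convex and $G(0)=0$. We assume the following.
\begin{itemize}
\item[\bf(Q1)] $g\in B_{pp}^{\alpha(1-\frac1{2p})}([0,T];L_p(\Gamma))\cap L_p([0,T];B_{pp}^{2-\frac1p}(\Gamma))$, $u_0\in B_{pp}^{2-\frac2{p\alpha}}(\Omega)$, and $u_0=g|_{t=0}$ on $\Gamma$.
\item[\bf(Q2)] $H(z,y,\xi,M)$ is measurable in $z$, continuous in $(y,\xi,M)$ and elliptic in $M$. There are $K>0$, $f\in L_p(\Omega_T)$ and a principal part $F$ such that
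\[
|H(z,y,\xi,M)-F(z,y,\xi,M)|\le K|\xi|^2+f(z).
\]
\item[\bf(Q3)] $F(z,y,\xi,\cdot)$ is admissible for all $z\in\overline{\Omega_T}$, $y\in\iR$, $\xi\in\iR^N$. For some nondecreasing $\omega$ with $\omega(0+)=0$,
\begin{align*}
|F(z,y,\xi,M)-F(z',y',\xi,M)|&\le\omega\big((1+|\xi|)d(z,z')+|y-y'|\big)|M|,\\
|F(z,y,\xi,M)-F(z,y,\xi',M)|&\le K\frac{|\xi-\xi'|}{1+|\xi|+|\xi'|}\,|M|.
\end{align*}
\end{itemize}
For uniqueness we use a further condition.
\begin{itemize}
\item[\bf(Q4)] For each $R$ there are $C_R>0$ and $c_R\in L_p(\Omega_T)$ such that, for $|y|,|y'|,|\xi|,|\xi'|\le R$,
\[
|H(z,y,\xi,M)-H(z,y',\xi',M)|\le(c_R(z)+C_R|M|)(|y-y'|+|\xi-\xi'|).
\]
\end{itemize}

\begin{satz}\label{main}
Let $p>N+\frac2\alpha$ and assume (Q1)--(Q3). Then (\ref{prob}) has a strong solution
\[
u\in Z:=H_p^\alpha([0,T];L_p(\Omega))\cap L_p([0,T];H_p^2(\Omega)).
\]
If (Q4) holds as well, the solution is unique in $Z$.
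\end{satz}

The theorem covers Bellman equations with uniformly elliptic, equicontinuous leading coefficients, and concave principal parts after a change of sign. It also covers uniformly elliptic quasilinear operators
\[
a_{ij}(t,x,u,Du)D_iD_ju+b(t,x,u,Du),\qquad |b|\le K|\xi|^2+f.
\]
For these, (Q3) follows from the natural growth conditions
\[
(1+|\xi|)|a_\xi|+|a_y|+(1+|\xi|)^{-1}(|a_x|+|a_t|)\le C,
\]
familiar from the case $\alpha=1$ \cite{LSU}. Uniformity in $y$ is needed only to bound the solution. If the hypotheses hold on each strip $|y|\le R$, one can truncate in $y$, and an a priori sup-bound then gives global existence. In this way we recover the theorem of \cite{Z12}.

\begin{kor}\label{cor}
Let $p>N+\frac2\alpha$ and $f\in L_p(\Omega_T)$, assume (Q1), and let $(a_{ij})\in C^1(\iR)$ be symmetric with $(a_{ij})\ge\nu I$. Then (\ref{zach}) has exactly one solution in $Z$ with data $g$, $u_0$.
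\end{kor}

In the class of Theorem \ref{main} the threshold for $p$ is sharp.

\begin{satz}\label{sharp}
For each $p\in(N+\frac1\alpha,N+\frac2\alpha)$ there are $m>2$ and $f\in L_p(\Omega_T)$ such that
\begin{equation}\label{ex}
\partial_t^\alpha u=\Delta u+(m-2)\frac{D_iu\,D_ju}{1+|Du|^2}D_iD_ju+f
\end{equation}
has no solution in $Z$ with $g=0$, $u_0=0$, although (Q1)--(Q4) hold.
\end{satz}
We do not decide the endpoint $p=N+2/\alpha$, and we make no claim of sharpness for the special equation (\ref{zach}).

Local solvability of quasilinear and fully nonlinear time fractional problems is known from \cite{CLS,Z06,Gu}. Continuous viscosity solutions were constructed in \cite{Na,TY}. Regular solutions of viscous Hamilton--Jacobi equations, whose principal part is the Laplacian, are studied in \cite{CG}, and the linear $L_p$-theory with coefficients measurable in time is due to Dong and Kim \cite{DK19}. Allen \cite{Al} proved a Krylov--Safonov type estimate for equations that are nonlocal in space as well. Biswas and L\H{o}rinczi \cite{BL} obtained an Aleksandrov type estimate for Bernstein functions of the Laplacian. We know of no earlier version of these two estimates for second order operators with measurable coefficients. Nor do we know of a large data existence theorem in $Z$ for principal parts that depend on $Du$ or are nonlinear in $D^2u$.

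Our method is to reduce the main estimates to elliptic ones by means of the memory term. In the H\"older estimate, the past of a supersolution acts as a time independent source, so that an elliptic barrier can be used. In the estimates for $Du$ and $D^2u$, we show that blow-up limits are independent of time and then apply elliptic Liouville theorems.

Section 2 contains notation and the known results that we use. The maximum principle is proved in Section 3. Sections 4, 5 and 6 give the estimates for $u$, $Du$ and $D^2u$. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 7, and Theorem \ref{sharp} in Section 8.

\section{Preliminaries}
Put $n=N+2/\alpha$, $|z|=d(z,0)$, $r\circ z=(r^{2/\alpha}t,rx)$, $Q_r(z)=(t-r^{2/\alpha},t]\times B_r(x)$ and $Q_r=Q_r(0)$. Matrices carry the Euclidean norm, and $\avg_Q$ is the mean value over $Q$. Affine functions are functions of $x$ alone.

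Let $Z_0$ consist of the functions in $Z$ that vanish at $t=0$ and on $\Gamma$. We extend them, and all source terms, by zero to $t<0$. Principal parts are extended by their values at $t=0$. On $Z_0$ we write $\cD=\partial_t^\alpha$ and use the equivalent norm $|w|_Z=|\cD w|_p+|D^2w|_p$. We recall from \cite{Z06}, see \cite[Theorem 2.3 and Section 5]{Z12}, that $Z\hookrightarrow C(\overline{\Omega_T})$ if $p>n/2$ and $Z\hookrightarrow C([0,T];C^1(\overline\Omega))$ if $p>n$. Moreover, under (Q1) with $p>n/2$, problem (\ref{prob}) with right-hand side $\Delta u$ has a solution in $Z$.

We call $w\in Z_0$ {\em regular} if it belongs to $C^\infty((-\infty,T];H^2_p(\Omega))$ and is smooth in $(-\infty,T]\times\Omega$. Regular functions are dense in $Z_0$: mollify backwards in time and apply the Dirichlet heat semigroup in space.

If $w$ is Lipschitz in $t$ and independent of $t$ near $-\infty$, we put
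\begin{equation}\label{march}
\cD w(t)=\int_0^\infty\big(w(t)-w(t-\tau)\big)k(\tau)\,d\tau,\qquad k(\tau)=\frac{\alpha\,\tau^{-1-\alpha}}{\Gamma(1-\alpha)}.
\end{equation}
This agrees with the previous definition, and $w-w(-\infty)=g_\alpha*\cD w$. The parts of the integral over $(0,\delta)$ and $(\delta,\infty)$ are denoted by $\cD^{<\delta}w$ and $\cD^{>\delta}w$. We use the same notation whenever the integrals make sense. By (\ref{march}), if $w_1\ge w_2$ up to time $t$, with equality at $t$, then $\cD w_1(t)\le\cD w_2(t)$. In particular $\cD\Theta(w)\le\Theta'(w)\cD w$ for convex $\Theta$.

For $\beta\in(0,1)$ let $[w]_{1+\beta;Q}$ be the least $C$ such that, in $Q$,
\[
|w(t,x)-w(t',x)|\le C|t-t'|^{\alpha(1+\beta)/2},\qquad|Dw(z)-Dw(z')|\le Cd(z,z')^\beta.
\]
We omit $Q$ when it is the whole domain of $w$. Fix a linear extension operator $E$ from $\Omega$ to $\iR^N$ that is bounded on $L_p$, $H_p^2$, $C^0$, $C^1$ and $C^{1,\beta}$. It commutes with $\cD$, and $[Ew]_{1+\beta}\le C[w]_{1+\beta}$ for regular $w$.

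\begin{lemma}\label{morrey}
Let $n<s\le p$ and $\beta=1-n/s$. Let $v\in C^1((-\infty,0];H^2_{p,loc}(\iR^N))$ be independent of $t$ near $-\infty$, and put $h=|\cD v|+|D^2v|$. If $\avg_{(-\tau,0]\times B_{4R}}h^s\le1$ for all $\tau\ge R^{2/\alpha}$, then $[v]_{1+\beta;Q_R}\le C(N,\alpha,s)R^{1-\beta}$.
\end{lemma}
\pf By scaling we may take $R=1$. Let $z_1\in Q_1$, $r\le3$ and $B=B_r(x_1)$. The hypothesis gives $\avg_{(t_1-\tau,t_1]\times B}h^s\le Cr^{-n}$ for $\tau\ge r^{2/\alpha}$. Let $\ell_t$ be the $L_2(B)$-projection of $v(t,\cdot)$ onto the affine functions. Poincar\'e's inequality yields $\avg_{Q_r(z_1)}|v-\ell_t|\le Cr^{1+\beta}$. For $0\le t_1-t\le r^{2/\alpha}$, with $g_\alpha=0$ on $(-\infty,0]$,
\[
\sup_B|\ell_t-\ell_{t_1}|\le C\int_{-\infty}^{t_1}|g_\alpha(t-\sigma)-g_\alpha(t_1-\sigma)|\avg_Bh(\sigma,\cdot)\,d\sigma\le Cr^{1+\beta}.
\]
Here the range $t_1-\sigma\le2r^{2/\alpha}$ is treated by H\"older's inequality, using $\alpha s>1$. The range $t_1-\sigma\sim2^ir^{2/\alpha}$ contributes at most $C2^{-i(1-\alpha)}r^{1+\beta}$. Thus $\avg_{Q_r(z_1)}|v-\ell_{t_1}|\le Cr^{1+\beta}$.

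Summing over dyadic radii, we may replace $\ell_{t_1}$ by the first order Taylor polynomial of $v(t_1,\cdot)$ at $x_1$. If $z,z'\in Q_1$, $t'\le t$ and $d(z,z')=2r$, then $Q_r(z')\subset Q_{3r}(z)$. So the Taylor polynomials at $z$ and $z'$ differ by at most $Cr^{1+\beta}$ on $B_r(x')$, and the assertion follows. \qed

Taking $s=p$ and using density we obtain
\begin{equation}\label{emb}
[w]_{1+\beta}\le C|w|_Z\qquad\text{for }w\in Z_0,\ 0<\beta\le1-n/p.
\end{equation}

We shall blow up twice. Let $w_j$ be regular, $r_j\to0$ and $a_j>0$. Let $z_j=(t_j,x_j)$ with $t_j\le T$ and $\mathrm{dist}(x_j,\Omega)\le r_j$, and let $\ell_j$ be affine. Put
\begin{equation}\label{blow}
v_j(z)=\frac{Ew_j(z_j+r_j\circ z)}{a_jr_j}-\ell_j(x)\quad(t\le0),\qquad\Omega_j=\frac{\Omega-x_j}{r_j}.
\end{equation}
We pass to subsequences without comment. Then $\Omega_j$ converges to a set $U$, which is $\iR^N$ or an open half-space.

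\begin{lemma}\label{bdry}
If $v_j\to v$ and $Dv_j\to Dv$ locally uniformly, and $r_j|Dw_j|_\infty/a_j\to0$, then $v$ agrees with an affine function on $(-\infty,0]\times\partial U$.
\end{lemma}
\pf Take a convergent sequence $y_j\in\partial\Omega_j$. We have $v_j=-\ell_j$ on $\partial\Omega_j$. The vector $D\ell_j+Dv_j(0,y_j)$ is normal to $\partial\Omega_j$ at $y_j$ and has length at most $|Dw_j|_\infty/a_j$. The curvatures of $\partial\Omega_j$ are $O(r_j)$. Hence $v_j(t,x)=v_j(0,y_j)+Dv_j(0,y_j)\cdot(x-y_j)+o(1)$ for bounded $x\in\partial\Omega_j$. \qed

Finally we list the elliptic results that we need. The {\em Pucci class} consists of the viscosity solutions of $\cM^-(D^2v)\le0\le\cM^+(D^2v)$. Constants, including the exponent $\gamma_0>0$, depend on $N,\nu,\Lambda$.
\begin{itemize}
\item[\bf(E1)] If $v\ge0$ and $\cM^-(D^2v)\le0$ in $B_4$ in the viscosity sense, then $|v|_{L_q(B_1)}\le C\inf_{B_1}v$ for some $q>0$. Interior estimates in terms of $|v|_\infty$ hold in $C^{\gamma_0}$ for the Pucci class, in $C^{1,\gamma_0}$ for viscosity solutions of $G(D^2v)=0$ with $G$ elliptic and $G(0)=0$, and in $C^{2,\gamma_0}$ if $G$ is admissible. Viscosity solutions of $G(x,D^2v)=0$ are $C^2$ if $G(x,\cdot)$ is admissible and $|G(x,M)-G(x',M)|\le C|x-x'|^\beta|M|$. See \cite[Chapters 4--6, 8]{CC}.
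\item[\bf(E2)] Let $v$ be continuous on a closed unit half-ball and vanish on its flat side. If $v$ is in the Pucci class, then $|v-\ell|\le C|v|_\infty|x|^{1+\gamma_0}$ for an affine $\ell$. If $G(D^2v)=c$ with $G$ admissible, then $|v-P|\le C(|v|_\infty+|c|)|x|^{2+\gamma_0}$ for a quadratic polynomial $P$. See \cite[Theorems 1.1, 1.2]{SS}. The last estimate also holds at the centre of a full ball \cite{CC}.
\item[\bf(E3)] Let $h:\overline{B_2}\to[0,1]$ be Lipschitz with $\avg_{B_1}h\ge\mu>0$. The solution $\phi\in C^2(B_2)\cap C(\overline{B_2})$ of $-\cM^-(D^2\phi)=h$, $\phi|_{\partial B_2}=0$, satisfies $0\le\phi\le C_1$, and $\phi\ge c_1(\mu)>0$ in $B_1$. See \cite{FS} and \cite[Appendix B]{CSW}.
\item[\bf(E4)] Let $p>N$. If $G(x,\cdot)$ is admissible and $|G(x,M)-G(x',M)|\le\omega(|x-x'|)|M|$, then $|v|_{H_p^2(\Omega)}\le C(p,\omega,\Omega)|G(\cdot,D^2v)|_p$ for $v\in H^2_p(\Omega)$ vanishing on $\Gamma$ \cite{Wi}. Next let $G$ be measurable in $x$, elliptic in $M$, and equal to $\cM^+(M)+\mathrm{const}$ for all $x$ when $|M|$ is large. Then for $\mu\ge0$ and $h\in L_p(\Omega)$ the equation $\mu v-G(x,D^2v)=h$ has a solution $v\in H_p^2(\Omega)$ vanishing on $\Gamma$ \cite{Kr13}.
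\end{itemize}

\section{A maximum principle of Aleksandrov type}
We use the normal mapping in the space variables, as in the work of Krylov \cite{Kr76} and Tso \cite{Ts} for $\alpha=1$. The time variable is handled by applying $\cD$ to the Legendre transform.

\begin{satz}\label{abp}
Let $s>N+1/\alpha$, and let $O\subset\iR^N$ be open with diameter at most $R$. Let $w\ge0$ be continuous on $(-\infty,t_1]\times\overline O$, uniformly Lipschitz in $t$, and zero for $t\le t_1-\tau$ and for $x\in\partial O$. Suppose that $Dw$ and $D^2w$ exist and are continuous in $\{w>0\}$. If $m=\max w>0$, then
\begin{equation}\label{abpest}
m\le C(N,\alpha,\nu,s)\,R^{N/s}\,\tau^{\alpha-\frac{\alpha N+1}s}\,\big|(\cD w-\cM^+(D^2w))_+\big|_{L_s(\Sigma)},
\end{equation}
where $\Sigma=\{w\ge m/4,\ |Dw|\le m/R\}$.
\end{satz}
Note that the power of $\tau$ is positive. For $\tau=R^{2/\alpha}$ the factor in front of the norm is $CR^{2-n/s}$.\medskip

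\pf Let $m=w(t_*,x_*)$, $f=\cD w-\cM^+(D^2w)$ and $q=s-N>1/\alpha$. For $|\xi|\le m/(4R)$ define
\[
L(t,\xi)=\Big(\max_{x\in\overline O}\big[w(t,x)-\xi\cdot(x-x_*)\big]-\frac m2\Big)_+.
\]
This function is Lipschitz, vanishes for $t\le t_1-\tau$, and satisfies $L(t_*,\xi)\ge m/2$. From $L=g_\alpha*\cD L$ and H\"older's inequality,
\begin{equation}\label{abp1}
m^q\le C\tau^{\alpha q-1}\int_{t_1-\tau}^{t_1}(\cD L(t,\xi))_+^q\,dt.
\end{equation}

Suppose that $\cD L(t,\xi)>0$. Then $L(t,\xi)>0$, because $L\ge0$. A maximizing point $x$ therefore satisfies $w(t,x)>m/4$. So $x\in O$, $Dw(t,x)=\xi$, $D^2w(t,x)\le0$ and $(t,x)\in\Sigma$. The function $w(\cdot,x)-\xi\cdot(x-x_*)-m/2$ touches $L(\cdot,\xi)$ from below at $t$, whence $\cD L(t,\xi)\le\cD w(t,x)$. At this point $f=\cD w+\nu|\Delta w|$, and we conclude that
\[
0<\cD L(t,\xi)\le f(t,x),\qquad|\det D^2w(t,x)|\le(f(t,x)/\nu)^N.
\]
For fixed $t$, the area formula for $x\mapsto Dw(t,x)$ now gives
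\[
\int_{|\xi|\le m/(4R)}(\cD L(t,\xi))_+^q\,d\xi\le\nu^{-N}\int_{\{x:(t,x)\in\Sigma\}}f_+^{s}\,dx.
\]
Integrating (\ref{abp1}) in $\xi$ proves (\ref{abpest}). \qed

\begin{kor}\label{abpZ}
Let $p>N+1/\alpha$, $O\subset\Omega$, $t_1\le T$, and $w=v-\sigma$ with $v\in Z_0$, $\sigma\ge0$. Suppose that, in $(-\infty,t_1]\times\overline O$, we have $w\le0$ for $t\le t_1-\tau$ and for $x\in\partial O$, and that $m=\max w>0$. Then (\ref{abpest}) holds with $s=p$ and $\cD w=\cD v$.
\end{kor}
\pf Take regular $v_j\to v$ in $Z$, with $Dv_j\to Dv$ a.e. Apply the theorem to $(v_j-\sigma-|v_j-v|_\infty)_+$. Where this function is positive, its fractional derivative is at most $\cD v_j$. Up to a null set, a point that lies in infinitely many of the corresponding sets $\Sigma_j$ lies in $\Sigma$. So we may pass to the limit. \qed

\section{H\"older regularity up to the parabolic boundary}
A nonlocal term can spread positivity, as was exploited in \cite{Si,Z13,Al}. Here it spreads positivity in time only, and (E3) does the rest. Throughout this section $s>N+1/\alpha$.

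\begin{lemma}\label{growth}
For $\mu\in(0,1)$ there are $S\ge2$ and $c,C>0$, depending on $\mu,N,\alpha,\nu,\Lambda,s$, with the following property. Let $u:(-\infty,0]\times\overline{B_2}\to[0,1]$ be Lipschitz. Suppose that, in $\{u<1\}\cap((-S,0]\times B_2)$, $u$ is smooth and $\cD u\ge\cM^-(D^2u)-f$. If $\avg_{(-2S,-S)\times B_1}u\ge\mu$, then
\[
u\ge c-C|f|_{L_s((-S,0)\times B_2)}\quad\text{in }Q_1.
\]
\end{lemma}
\pf Let $h(x)=S^{-1}\int_{-2S}^{-S}u(t,x)\,dt$, and take $\phi,c_1,C_1$ from (E3). Let $\chi(t)$ be $1$ for $t\le-S$, $0$ for $t\ge-S/2$, and linear in between. Put
\[
\eps=Sk(2S),\qquad\psi=\eps\Big(\phi(x)-\frac{c_1}8(4-|x|^2)-C_1\chi(t)\Big),\qquad w=(\psi-u)_+.
\]
Then $\psi\le0$ for $t\le-S$ and for $|x|=2$, and $\psi\ge\eps c_1/2$ in $Q_1$. Also $\psi\le\eps C_1\le1$ for large $S$. Since $\psi_+$ has Lipschitz constant $2\eps C_1/S$ in $t$, we have $\cD\psi_+\le C_2\eps S^{-\alpha}$, with $C_2$ independent of $S$.

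Everywhere $w\ge\psi_+-u+u\,1_{(-2S,-S)}(t)$, with equality where $w>0$. At such points $u<1$ and $t>-S$, so
\begin{align*}
\cD w&\le C_2\eps S^{-\alpha}-\cD u-\eps h,\\
\cM^+(D^2w)&\ge\cM^-(D^2\psi)-\cM^-(D^2u)\ge-\eps h+\eps\nu Nc_1/4-\cM^-(D^2u).
\end{align*}
Fix $S$ so large that also $C_2S^{-\alpha}\le\nu Nc_1/4$. Then $\cD w-\cM^+(D^2w)\le f$ in $\{w>0\}$, and Theorem \ref{abp} gives $w\le C|f|_s$. \qed

We now consider the inequalities
\begin{equation}\label{pucci}
\cM^-(D^2w)-K|Dw|^2-f\le\cD w\le\cM^+(D^2w)+K|Dw|^2+f,
\end{equation}
with $K\ge0$ and $f\ge0$. In the next theorem $w$ and $f$ are set to zero for $x\notin\Omega$.

\begin{satz}\label{ks}
Let $w$ be regular, $t_0\le T$, $x_0\in\overline\Omega$ and $R>0$. Suppose that (\ref{pucci}) holds in $Q_R(z_0)\cap\{x\in\Omega\}$, and put
\[
A=\sup_{\lambda\ge1}\lambda^{-1}|w|_{L_\infty(Q_{\lambda R}(z_0))}+R^{2-n/s}|f|_{L_s(Q_R(z_0))}.
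\]
Then $\osc_{Q_r(z_0)}w\le CA(r/R)^\gamma$ for $r\le R$. The constants $C$ and $\gamma\in(0,1)$ depend only on $N,\alpha,\nu,\Lambda,s,\Omega$ and an upper bound for $KA$. They do not change when $\Omega$ is dilated.
\end{satz}
\pf Of $\Omega$ we use only that $|B_r(x)\setminus\Omega|\ge\mu_0|B_r|$ for all $x\in\Gamma$ and $r>0$, with some $\mu_0\in(0,1/2]$. Rescale to $z_0=0$, $R=1$, and divide $w$ by $2A$. The constant $K$ becomes $2KA$. Fix $\kappa\ge1+2KA/\nu$.

We construct nested intervals $[b_j,b_j+\rho^{j\gamma}]$ containing $w(Q_{\rho^j})$, starting from $b_0=-1/2$. The number $\rho$ will be chosen first. Then $\gamma$ is taken small, and in particular $\gamma\le2-n/s$ and $\rho^\gamma\ge1/2$.

Given the intervals up to index $j$, put $v(z)=\rho^{-j\gamma}(w(\rho^j\circ z)-b_j)$. Then $0\le v\le1$ in $Q_1$ and $|v|\le2\lambda$ in $Q_\lambda$ for $\lambda\ge1$. Over the rescaled domain $\Omega'$, the function $v$ satisfies (\ref{pucci}) in $Q_1$, with $\kappa\nu$ in place of $K$ and with $|f|_{L_s(Q_1)}\le1$. Outside $\Omega'$ it is constant.

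Let $\mu=3^{-N}\mu_0$, take $S$ from Lemma \ref{growth}, and let $\rho$ be so small that $(3\rho)\circ((-2S,0]\times B_2)\subset Q_{1/2}$. Put $r=\rho$ if $B_{2\rho}\subset\Omega'$, and $r=3\rho$ otherwise. After replacing $v$ by $1-v$ if necessary, two things hold:
\begin{itemize}
\item[(i)] $v(r\circ z)\ge1/2$ on a fraction at least $\mu$ of $(-2S,-S)\times B_1$;
\item[(ii)] $rx\in\Omega'$ whenever $x\in B_2$ and $v(r\circ z)<1/2$.
\end{itemize}
In the first case this is clear. In the second we arrange that $v\ge1/2$ outside $\Omega'$, and note that $B_{3\rho}$ contains a ball of radius $\rho$ centred on $\partial\Omega'$.

Let $\Theta(y)=(1-e^{-\kappa y})/(1-e^{-\kappa/2})$ on $[0,1/2]$, continued by $0$ to the left and by $1$ to the right. It is concave on $[0,\infty)$. The negative part of $v$ vanishes in $Q_1$ and is $O(|z|)$, so $\cD v_+\ge\cD v-C$ in $Q_{1/2}$. At points of $Q_{1/2}$ over $\Omega'$ with $v<1/2$ we therefore have
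\[
\cD\Theta(v)\ge\Theta'(v)(\cD v-C),\qquad\cM^-(D^2\Theta(v))\le\Theta'(v)\big(\cM^-(D^2v)-\kappa\nu|Dv|^2\big),
\]
where $\Theta'$ is the right derivative. Thus Lemma \ref{growth} applies to $u(z)=\Theta(v(r\circ z))$, with a right-hand side of norm at most $C\rho^{2-n/s}$. Fix $\rho$ so small that $u\ge c/2$ in $Q_1$. Then $v\ge c'>0$ in $Q_\rho$. If $\rho^\gamma\ge1-c'$, this gives the next interval. \qed

\begin{kor}\label{holder}
Let $p>N+1/\alpha$, and let $w$ be regular and satisfy (\ref{pucci}) in $\Omega_T$, with $|f|_p\le K$. Then $|w(z)-w(z')|\le Cd(z,z')^\gamma$, with $C$ and $\gamma\in(0,1)$ independent of $w$ and $f$.
\end{kor}
\pf Let $\kappa=1+K/\nu$ and $W=e^{\kappa w}$. Then $\cD W-\cM^+(D^2W)\le\kappa fW$. Let $m(t)$ be the maximum of $W$ up to time $t$. Theorem \ref{abp}, applied to $(W-m(t-\tau))_+$, gives $m(t)-m(t-\tau)\le m(t)/2$ for a fixed small $\tau$. Since $m(0)=1$, this bounds $w$ from above. The same holds for $-w$. Now apply Theorem \ref{ks} with $R=1$. \qed

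\section{H\"older regularity of the gradient}
\begin{satz}\label{grad}
Let $p>n$ and let $F$ satisfy (Q3). There is $\beta\in(0,1-n/p)$ with the following property. For each $K_1$, the seminorms $[w]_{1+\beta}$ are uniformly bounded over all $w\in Z_0$ that satisfy
\begin{equation}\label{ineq}
|\cD w-F(z,w,Dw,D^2w)|\le K_1|Dw|^2+f\quad\text{for some $f$ with }|f|_p\le K_1.
\end{equation}
\end{satz}

We need two lemmas. The first passes to the limit in the equation.

\begin{lemma}\label{limit}
Let $v_j$ be as in (\ref{blow}). Suppose that $v_j\to v$ and $\cD^{>1}v_j\to J$ locally uniformly in $(-\infty,0]\times U$. Suppose also that $f_j=\cD v_j-F_j(z,D^2v_j)\to0$ in $L_{s,loc}$ there, where $s>N+1/\alpha$ and the $F_j(z,\cdot)$ are admissible. Let $x_0\in U$, $\phi\in C^2$ and $\lambda\ge0$. If
\[
v(t,x)\le\phi(x)+\lambda(t_0-t)\quad\text{for $t\le t_0$ and $x$ near $x_0$},
\]
with equality at $z_0$, then
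\[
\cD^{<1}v(z_0)+J(z_0)\le F^*:=\limsup_{j\to\infty,\ z\to z_0}F_j(z,D^2\phi(x_0)).
\]
The symmetric statement holds for touching from below.
\end{lemma}
\pf The integrand of $\cD^{<1}v(z_0)$ is at least $-\lambda\tau k(\tau)$, so the left-hand side is defined in $(-\infty,\infty]$. Suppose that it exceeds $F^*+2\eta$ for some $\eta>0$. Choose $\delta<1$ such that
\[
\lim_j\cD^{>\delta}v_j(z_0)>F^*+2\eta,\qquad(\lambda+1)\int_0^\delta\tau k(\tau)\,d\tau<\eta.
\]
Let $\psi=\phi+|x-x_0|^4+(\lambda+1)(t_0-t)$. For $x$ near $x_0$ put $u_j=(v_j-\psi+\sigma)_+$ if $t_0-2\le t\le t_0$, and $u_j=0$ for earlier times. For small $\sigma>0$ and large $j$ we have $u_j\le2\sigma$, and $u_j$ vanishes unless $|x-x_0|^4+t_0-t<2\sigma$. Where $u_j>0$,
\begin{align*}
\cD u_j&\le\cD^{<\delta}(v_j-\psi)+C\sigma\delta^{-\alpha}\\
&\le F_j(z,D^2\psi)+\cM^+(D^2u_j)+f_j-\cD^{>\delta}v_j+\eta+C\sigma\delta^{-\alpha}.
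\end{align*}
The functions $\cD^{>\delta}v_j$ converge locally uniformly. So, for small $\sigma$ and large $j$, the last expression is at most $\cM^+(D^2u_j)+f_j$. Theorem \ref{abp} gives $\max u_j\to0$, whereas $u_j(z_0)\to\sigma$. Convexity was not used, so the argument also applies to $-v_j$. \qed

The gradient is not yet known to be bounded, and so the limit operators may be singular at $\xi=0$. They are functions $G(\xi,M)$, defined for $\xi\ne0$ and admissible in $M$, such that
\begin{equation}\label{G}
|G(\xi,M)-G(\xi',M)|\le K\frac{|\xi-\xi'|}{|\xi|+|\xi'|}|M|.
\end{equation}
The next proof combines the subsolutions of Ladyzhenskaya and Ural'tseva (see \cite[Chapter 13]{GT}) with an improvement of flatness in the spirit of Savin \cite{Sa}. Jin and Silvestre \cite{JS} used such a combination for the normalized $p$-Laplacian.

\begin{lemma}\label{liou}
There is $\beta_0=\beta_0(N,\nu,\Lambda,K)>0$ such that the following holds for $0<\beta\le\beta_0$. Let $U$ be $\iR^N$ or a half-space, and let $v\in C^1(\overline U)$ satisfy $|Dv(x)-Dv(x')|\le C|x-x'|^\beta$. Suppose that $v$ is in the Pucci class, is affine on $\partial U$, and is a viscosity solution of $G(Dv,D^2v)=0$ in $\{Dv\ne0\}$. Then $v$ is affine.
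\end{lemma}
\pf In a half-space we subtract the boundary values and apply (E2) at scale $R$. This gives $|v(x)-v(0)-Dv(0)\cdot x|\le CR^{\beta-\gamma_0}|x|^{1+\gamma_0}$, where $0\in\partial U$. The right-hand side tends to zero as $R\to\infty$ if $\beta_0<\gamma_0$. From now on let $U=\iR^N$. The class of equations is invariant under $v\mapsto av(r\,\cdot)$, $a,r>0$.

{\bf 1. Flat solutions.} There are $\eps_0,\gamma_1,C>0$ such that, if $|v-\ell|\le\eps_0$ in $B_1$ with $\ell$ affine and $|D\ell|\ge1/2$, then
\begin{equation}\label{flat}
|Dv(0)|\ge1/4,\qquad|v(x)-v(0)-Dv(0)\cdot x|\le C|x|^{1+\gamma_1}\quad\text{in }B_1.
\end{equation}
This follows by iterating the next claim, with $2C_0\eps_0\le1/4$. There are $\rho,C_0,\eps_0$ such that $|v-\ell|\le\eps\le\eps_0$ in $B_1$ and $|D\ell|\ge1/4$ imply $|v-\ell'|\le\eps\rho/2$ in $B_\rho$, for an affine $\ell'$ with $|D\ell'-D\ell|\le C_0\eps$.

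Indeed, for a sequence of counterexamples with $\eps_j\to0$, the functions $(v_j-\ell_j)/\eps_j$ converge locally uniformly, by (E1). Where they are touched by a fixed test function, $Dv_j=D\ell_j+O(\eps_j)$. By (\ref{G}), the limit solves $G_\infty(D^2u)=0$, where $G_\infty=\lim\eps_j^{-1}G_j(D\ell_j,\eps_j\,\cdot)$. The $C^{1,\gamma_0}$-estimate in (E1) gives a contradiction if $\rho$ is small and $C_0$ is large.

{\bf 2. Subsolutions.} By (E1), $v$ is $C^2$ in $\{Dv\ne0\}$. Let $e\in\iR^N$, $u=v-e\cdot x$ and $W=|Du|^2/2$. Suppose that $W-\phi$ has a strict local maximum at $x_0$, where $Dv(x_0)\ne0$. Put $M=D^2v(x_0)$ and $\sigma(x)=Du(x_0)+M(x-x_0)$. As $h\downarrow0$,
\[
\frac{u(x+h\sigma(x))-u(x)}h-\frac{|\sigma|^2}2-\phi\ \longrightarrow\ \sigma\cdot Du-\frac{|\sigma|^2}2-\phi\le W-\phi
\]
locally uniformly, and equality holds at $x_0$. So the left-hand side has local maxima $x_h\to x_0$. With $y_h=x_h+h\sigma(x_h)$, the first and second order conditions read
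\begin{align*}
(I+hM)Du(y_h)-Du(x_h)&=h(M\sigma+D\phi)(x_h),\\
(I+hM)D^2u(y_h)(I+hM)-D^2u(x_h)&\le h(M^2+D^2\phi(x_h)).
\end{align*}
Hence
\begin{align*}
Dv(y_h)-Dv(x_h)&=hD\phi(x_0)+o(h),\\
D^2v(y_h)-D^2v(x_h)&\le h(D^2\phi(x_0)-M^2)+o(h).
\end{align*}
Subtracting the equations at $y_h$ and $x_h$, we find at $x_0$
\[
0\le\cM^+(D^2\phi)-\nu|M|^2+K\frac{|D\phi||M|}{|Dv|}\le\cM^+(D^2\phi)+\frac{K^2}{4\nu}\frac{|D\phi|^2}{|Dv|^2}.
\]
If $|e|\le1/8$, then $|Dv-e|>1/2$ implies $|Dv|>3/8$. It follows that, for a large $\kappa=\kappa(K,\nu)$, the function
\[
W_e=\exp\big(\kappa\max\{|Dv-e|^2,1/4\}\big)
\]
satisfies $\cM^+(D^2W_e)\ge0$ everywhere in the viscosity sense.

{\bf 3. Conclusion.} We fix a small $\eta$, then a large integer $J$, and then $\beta_0$ with $4^{J\beta_0}<8/7$. Suppose that $v$ is not constant, and let $m(R)=\sup_{B_R}|Dv|$. As $m(R)=O(R^\beta)$, there are arbitrarily large $R$ with $m(R)\ge\frac78m(4^JR)$. Divide $v$ by $m(4^JR)$.

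Let $e$ range over $0,e_1/8,\dots,e_N/8$, and put $S_e(r)=\sup_{B_r}W_e$. For some $r=4^iR$ with $0\le i<J$, we have $S_e(4r)-S_e(r)\le C/J$ for all these $e$. Apply the weak Harnack inequality of (E1) to $S_e(4r)-W_e$, and note that $\sup_{B_r}|Dv-e|\ge3/4$. If $J$ is large, then outside a fraction $\eta$ of $B_r$ each $|Dv-e|^2$ is within $\eta$ of its supremum over $B_{4r}$.

Now $|Dv-e_i/8|^2-|Dv|^2=1/64-D_iv/4$. So there is a vector $q$ with $|q|\ge3/4$ and $\avg_{B_r}|Dv-q|^{2N}\le C\eta$. For small $\eta$, Morrey's inequality gives $|v-v(0)-q\cdot x|\le\eps_0r$ in $B_r$. We apply (\ref{flat}) to $v(r\,\cdot)/r$ and undo the normalization. The result is $m(4^JR)\le4|Dv(0)|$ and
\[
|v(x)-v(0)-Dv(0)\cdot x|\le4C|Dv(0)|\,r^{-\gamma_1}|x|^{1+\gamma_1}\quad\text{in }B_r.
\]
Letting $R\to\infty$ completes the proof. \qed

\noindent{\em Proof of Theorem \ref{grad}.} Fix $\beta<\min\{\beta_0,1/4,1-n/p\}$ and put $\theta=\alpha(1+\beta)/2$, so that $\theta<\alpha$. By density and (\ref{emb}) it suffices to consider regular functions. Suppose that regular $w_j$ satisfy (\ref{ineq}) and that $A_j=[w_j]_{1+\beta}\to\infty$.

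{\bf 1. Blow-up.} Choose two points at which one of the quotients defining $A_j$ is at least $A_j/2$. Let $z_j$ be the later one and $r_j$ their distance, and put $a_j=A_jr_j^\beta$. By Corollary \ref{holder}, the $w_j$ are uniformly $\gamma$-H\"older. With $\rho_j=A_j^{-1/(1+\beta-\gamma)}\to0$, interpolation gives $L_j:=1+|Dw_j|_\infty\le C\rho_j^{\gamma-1}$. By the choice of the two points, $A_jr_j^\beta\le4L_j$ or $A_jr_j^{1+\beta}\le Cr_j^\gamma$. In both cases $r_j\le C\rho_j$, and so
\begin{equation}\label{small}
r_jL_j+r_jL_j^2/a_j\le C\rho_j^\gamma\to0,\qquad r_j^{1-n/p}/a_j\to0.
\end{equation}
Let $q_j=Dw_j(z_j)/a_j$ if this sequence tends to infinity, and $q_j=0$ if it is bounded. Define $v_j$ by (\ref{blow}), with $D\ell_j=q_j$ and $v_j(0)=0$. Then $[v_j]_{1+\beta}$ and $Dv_j(0)$ are bounded. Hence $v_j\to v$ and $Dv_j\to Dv$ locally uniformly. Since $\theta<\alpha$, also $\cD^{>1}v_j\to\cD^{>1}v$ locally uniformly. On $(-\infty,0]\times\overline U$ we have
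\begin{equation}\label{norm}
1/2\le[v]_{1+\beta}\le1,
\end{equation}
and $v$ is affine on the lateral boundary by Lemma \ref{bdry}.

Let $F_j(z,M)=\frac{r_j}{a_j}F(\cdot,w_j,Dw_j,\frac{a_j}{r_j}M)$, evaluated at $z_j+r_j\circ z$. By (\ref{small}), $\cD v_j-F_j(z,D^2v_j)\to0$ in $L_{p,loc}$. By (Q3), the operators
\[
G_j(\xi,M)=\tfrac{r_j}{a_j}F\big(z_j,w_j(z_j),a_j(q_j+\xi),\tfrac{a_j}{r_j}M\big)
\]
converge locally uniformly for $\xi\ne0$ to an admissible $G$ that satisfies (\ref{G}). Further, $F_j(z,M)-G_j(Dv_j(z),M)\to0$ locally uniformly, since $r_jL_j\to0$ and the $w_j$ are equicontinuous.

Put $G^\pm=G$ for $\xi\ne0$ and $G^\pm(0,M)=\cM^\pm(M)$. Then $G^+$ is upper and $G^-$ is lower semicontinuous. Lemma \ref{limit} gives $\cD v\le G^+(D\phi,D^2\phi)$ at points of touching from above, and $\cD v\ge G^-(D\phi,D^2\phi)$ at points of touching from below.

{\bf 2. The limit does not depend on time.} Suppose that $v(t_1,x_1)-v(t_1-h,x_1)=4\sigma>0$, with $x_1\in U$ and $h>0$. This step does not use convexity, so a negative difference is treated by passing to $-v$. By (\ref{norm}) we can fix $\lambda$ such that the continuous functions
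\[
V^+(t,x)=\max_{\tau\ge0}[v(t-\tau,x)-\lambda\tau],\qquad V^-(t,x)=\min_{\tau\ge0}[v(t-\tau,x)+\lambda\tau]
\]
differ from $v$ by at most $\sigma/4$.

Let $\phi$ touch $V^+(t,\cdot)$ from above at $x\in U$, and let $\tau_0$ be a maximizer there. Then Lemma \ref{limit} applies to $v$ at $(t-\tau_0,x)$, and
\[
v(t-\tau_0,x)-v(t-\tau_0-\tau,x)\ge V^+(t,x)-V^+(t-\tau,x)\ge-\lambda\tau.
\]
We argue likewise for $V^-$. For all $t\le0$ and $\delta>0$ we obtain the elliptic viscosity inequalities
\begin{equation}\label{slice}
\begin{aligned}
G^+(DV^+,D^2V^+)&\ge\cD^{>\delta}V^+-C\lambda\delta^{1-\alpha},\\
G^-(DV^-,D^2V^-)&\le\cD^{>\delta}V^-+C\lambda\delta^{1-\alpha}
\end{aligned}
\end{equation}
in $U$. Their right-hand sides are continuous.

As in \cite{CGG}, we double the space variable with a quartic penalty. Let $\varrho(t,x)=(1+|x|^2)^{1/2}+(1+|t|)^{\alpha/2}$. For $t\le0$ and $x,y\in\overline U$ put
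\[
\Psi(t,x,y)=V^+(t,x)-V^-(t-h,y)-\frac{|x-y|^4}{4\eps}-\eps\varrho(t,x).
\]
For small $\eps$ we have $\sup\Psi\ge3\sigma$. Write $b_1=\eps^{-1/4}|x-y|$ and $b_2=\eps\varrho(t,x)$. From $|Dv(z)|\le C(1+|z|)^\beta$ we get, for $\tau\ge0$ in a bounded set,
\begin{equation}\label{xy}
|v(t-\tau,x)-v(t-\tau,y)|\le C\eps^{1/4-\beta}b_1(b_1+b_2)^\beta.
\end{equation}
Thus $\Psi\le C+Cb_1(b_1+b_2)^\beta-b_1^4/4-b_2$. So $\Psi$ attains its maximum at a point $(t,x,y)$ with $b_1,b_2\le C$, and there (\ref{xy}) is $o(1)$ as $\eps\to0$. In particular $v(t,\cdot)-v(t-h,\cdot)$ is positive at $x$ and at $y$, so both points lie in $U$.

Let $\xi=|x-y|^2(x-y)/\eps$. The theorem on sums \cite[Theorem 3.2]{CIL} yields matrices $X\le Y$ with
\[
|X|\le C|x-y|^2/\eps=C\eps^{-1/3}|\xi|^{2/3}
\]
such that $(\xi+\eps D\varrho,X+\eps D^2\varrho)$ is a limiting superjet of $V^+(t,\cdot)$ at $x$, and $(\xi,Y)$ is a limiting subjet of $V^-(t-h,\cdot)$ at $y$. (If $x=y$, freezing one variable gives this with $X=Y=0$.) By ellipticity and (\ref{G}),
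\[
G^+(\xi+\eps D\varrho,X+\eps D^2\varrho)-G^-(\xi,Y)\le C\eps+C|X|\min\{1,\eps/|\xi|\}\le C\eps^{1/3}.
\]
We insert this into (\ref{slice}), use $|\cD^{>\delta}\varrho|\le C$, and let $\delta\to0$. This gives
\[
\int_0^\infty\big(\Psi(t,x,y)-\Psi(t-\tau,x,y)\big)k(\tau)\,d\tau\le C\eps^{1/3}.
\]
The integrand is nonnegative. So, for fixed $S$, the mean of $\Psi(t-\tau,x,y)$ over $0<\tau<S$ is at least $3\sigma-o(1)$. On the other hand,
\begin{equation}\label{tele}
\int_0^S\big(v(t-\tau,x)-v(t-h-\tau,x)\big)d\tau=\int_0^h\big(v(t-\tau,x)-v(t-S-\tau,x)\big)d\tau.
\end{equation}
By (\ref{norm}) and (\ref{xy}), the same mean is therefore at most $hS^{\theta-1}+\sigma/2+o(1)$. For large $S$ this is a contradiction.

{\bf 3. Conclusion.} Now $v=v(x)$ and $\cD v=0$ in $\overline U$. By Step 1, $v$ satisfies the hypotheses of Lemma \ref{liou}. Hence $v$ is affine, contrary to (\ref{norm}). \qed

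\section{Maximal $L_p$-regularity}
In this section $p>n$, $F(z,\cdot)$ is admissible, and
\begin{equation}\label{mod}
|F(z,M)-F(z',M)|\le\omega(d(z,z'))|M|.
\end{equation}

\begin{satz}\label{lp}
For all $w\in Z_0$,
\[
|w|_Z\le C(N,\alpha,p,\nu,\Lambda,\omega,\Omega,T)\,|\cD w-F(\cdot,D^2w)|_p.
\]
\end{satz}
We use the sharp function method, cf.\ \cite{DKL} for $\alpha=1$, but apply it to $\cD w$ alone.\medskip

\pf We may assume that $w$ is regular. Put $W=\cD w$ and $f=W-F(\cdot,D^2w)$, and extend both by zero to $X=(-\infty,T]\times\iR^N$. Let $V=|\cD Ew|+|D^2Ew|$. Fix $s\in(n,p)$ and define
\[
\mathsf Mu(z)=\sup(\avg_{I\times B}|u|^s)^{1/s},
\]
where the supremum is over all intervals $I$ and balls $B$ with $z\in I\times B\subset X$. The operator $\mathsf M$ is bounded on $L_p(X)$, by the Hardy--Littlewood theorem in $t$ and in $x$.

We claim that for each $\eps>0$ there is $\delta\in(0,1)$, independent of $w$ and $F$, such that
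\begin{equation}\label{claim}
\avg_Q|W-\avg_QW|\le\eps\,\mathsf MV(z)+\delta^{-1}\big(\mathsf Mf(z)+|Dw|_\infty\big)
\end{equation}
whenever $z\in Q=Q_r(z_0)\subset X$ and $r\le\delta$.

{\bf 1. Blow-up.} Suppose that (\ref{claim}) fails with $\delta=1/j$ for $w_j$, $F_j$ and $z_j'\in Q_{r_j}(z_j)$. These cylinders meet $\Omega_T$. Our class of operators is invariant under $F\mapsto cF(z,\cdot/c)$, $c>0$, so we may assume that $\mathsf MV_j(z_j')=1$. The left-hand side of (\ref{claim}) then lies between $\eps$ and $2$, and $\mathsf Mf_j(z_j')+|Dw_j|_\infty\to0$.

Define $v_j$ by (\ref{blow}) with $a_j=r_j$, $v_j(0)=0$ and $Dv_j(0)=0$. Lemma \ref{morrey}, with $\beta=1-n/s$, shows that in $Q_R$, $R\ge1$,
\begin{equation}\label{gr}
|v_j|\le CR^2,\qquad|Dv_j|\le CR,\qquad|v_j(t,x)-v_j(t-h,x)|\le C_hR^{1-\beta},
\end{equation}
where $C_h$ is locally bounded in $h\ge0$. It also shows that $v_j\to v$ and $Dv_j\to Dv$ locally uniformly. By Lemma \ref{bdry}, $v$ is affine on $(-\infty,0]\times\partial U$.

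Let $G_j$ be $F_j$ frozen at a point of $Q_{r_j}(z_j)\cap\Omega_T$. Then $G_j\to G$ locally uniformly, with $G$ admissible. The functions $\cD v_j$ and $D^2v_j$ are bounded in each $L_s(Q_R)$. By (\ref{mod}),
\begin{equation}\label{eqj}
\cD v_j-G_j(D^2v_j)\to0\quad\text{in }L_s(Q_R\cap\{x\in\Omega_j\})\quad\text{for every }R.
\end{equation}

{\bf 2. The limit does not depend on time.} Fix $h>0$. Let $u_j=v_j(t,x)-v_j(t-h,x)$ for $x\in\Omega_j$, and $u_j=0$ otherwise. Define $u$ from $v$ and $U$ in the same way, so that $u_j\to u$ locally uniformly. Put
\[
A(R)=\sup_{\lambda\ge1}\lambda^{-1}|u|_{L_\infty(Q_{\lambda R})}.
\]
By (\ref{gr}), this is finite and is the limit of the corresponding quantities for $u_j$. By (\ref{eqj}), the rescaled regular functions $u_j$ satisfy (\ref{pucci}) with $K=0$ and with right-hand sides that tend to zero. Theorem \ref{ks} gives, in the limit,
\[
\osc_{Q_{\eta R}(z)}u\le C\eta^\gamma A(R)\qquad(z\in Q_R,\ x\in U,\ 0<\eta\le1).
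\]
Let $R\ge1+h^{\alpha/2}$. We estimate the mean of $u(\cdot,x)$ over a time interval of length $(\eta R)^{2/\alpha}$ by (\ref{tele}) and (\ref{gr}), and obtain
\[
|u|_{L_\infty(Q_R)}\le C\eta^\gamma A(R)+C_\eta hR^{2-2/\alpha}.
\]
Apply this with $\lambda R$ in place of $R$, and use $A(\lambda R)\le\lambda A(R)$. It follows that $A(R)$ obeys the same bound. For small $\eta$ we get $A(R)\le ChR^{2-2/\alpha}$, which tends to zero as $R\to\infty$. So $u=0$.

{\bf 3. Identification of the limit.} Let $J_j=\cD^{>1}v_j$. By Step 2, (\ref{gr}) and dominated convergence, $DJ_j$ and $J_j(t,x)-J_j(0,x)$ tend to zero locally uniformly in $(-\infty,0]\times\overline U$. So $J_j-c_j\to0$ there, for some constants $c_j$. These are bounded, because $\cD v_j$ is bounded in $L_{s,loc}$ and $\cD^{<1}v_j\to0$ as distributions in $(-\infty,0)\times U$. Thus $J_j\to c$. If $U$ is a half-space, then $c=0$, since $J_j$ vanishes on $\partial\Omega_j$ and $DJ_j$ is locally bounded, uniformly in $j$.

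Lemma \ref{limit} shows that $G(D^2v)=c$ in $U$. After a translation and the subtraction of the boundary values, we apply (E2) to $R^{-2}v(R\,\cdot)$ and let $R\to\infty$. It follows that $v$ is a quadratic polynomial in $U$. Let $M_0=D^2v$, so that $G(M_0)=c$.

{\bf 4. Strong convergence.} Take $A_0$ in the subdifferential of $G$ at $M_0$. Then $A_0\ge\nu I$. Put $\hat v_j=v_j-v$ and $e_j=\cD^{<1}\hat v_j-A_0:D^2\hat v_j$. Locally in $(-\infty,0)\times U$, the $e_j$ are bounded in $L_s$ and tend to zero as distributions. By (\ref{eqj}) and uniform integrability,
\[
e_j=\big[G(D^2v_j)-G(M_0)-A_0:(D^2v_j-M_0)\big]+o(1)\quad\text{in }L_{1,loc}.
\]
The bracket is nonnegative. Hence $e_j\to0$ in $L_{1,loc}$, and so in $L_{2,loc}$.

The symbol of $\cD^{<1}$ has nonnegative real part. For $\zeta\in C_0^\infty((-\infty,0)\times U)$, Plancherel's theorem therefore gives
\[
\nu|D^2(\zeta\hat v_j)|_2\le|(\cD^{<1}-A_0:D^2)(\zeta\hat v_j)|_2\le|\zeta e_j|_2+o(1).
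\]
The commutator terms are $o(1)$ because $\hat v_j,D\hat v_j\to0$ locally uniformly. So $D^2v_j\to M_0$, and then $\cD v_j\to c$, in $L_{1,loc}$. By uniform integrability, $1_{\Omega_j}\cD v_j\to c\,1_U$ in $L_1(Q_1)$. This limit is constant by Step 3, while the mean oscillations are at least $\eps$. This contradiction proves (\ref{claim}).

{\bf 5. Conclusion.} On cylinders with $r>\delta$ we have $\avg_Q|W|\le|W|_1/|Q|$. Only cylinders that meet $\Omega_T$ matter. So the sharp function $W^\#(z)=\sup_{Q\ni z}\avg_Q|W-\avg_QW|$ satisfies
\[
W^\#(z)\le\eps\,\mathsf MV(z)+C_\eps\mathsf Mf(z)+C_\eps(|Dw|_\infty+|W|_1)(1+|z|)^{-n}.
\]
The Fefferman--Stein inequality $|W|_p\le C|W^\#|_p$ holds on $(X,d)$, which is a space of homogeneous type with infinite measure, see e.g.\ \cite{DK18}. Applying (E4) at each time gives $|w|_Z+|V|_p\le C(|W|_p+|f|_p)$. For small $\eps$ we obtain
\[
|w|_Z\le C(|f|_p+|Dw|_\infty+|W|_1).
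\]
By (\ref{emb}), interpolation and Theorem \ref{abp}, $|Dw|_\infty\le\eta|w|_Z+C_\eta|f|_p$ for every $\eta>0$. So this term may be dropped.

Finally, let $\varphi(t)$ be the norm of $w$ over $(0,t)$. The estimate just proved, applied to the time translates of $w$, gives
\[
\varphi(t)\le C|f|_p+C\varphi(t-\tau)+C\tau^{1-1/p}\varphi(t).
\]
Fix a small $\tau$ and iterate finitely many times. \qed

\begin{satz}\label{frozen}
Let $H(z,M)$ be measurable in $z$ and elliptic in $M$, with $|H(z,M)-F(z,M)|\le f(z)$ for some $f\in L_p(\Omega_T)$. Then $\cD w=H(z,D^2w)$ has exactly one solution $w\in Z_0$, and $|w|_Z\le C|f|_p$.
\end{satz}
\pf Uniqueness follows from Corollary \ref{abpZ}, and the estimate from Theorem \ref{lp}. For existence we use a cut-off of the kind introduced by Krylov, see \cite{Kr13}.

{\bf 1. Approximate operators.} Let $\cP$ be the operator $\cM^+$ with the constants $\nu/2,2\Lambda$. Then $\cP(M)\ge\cM^+(M)+\nu|M|/2$. Replace $H$ by $F$ where $f>j$ or $t\le0$. Mollify the resulting operator, and also $F$, backwards in time on the scale $1/j$. Call the results $H^j$ and $F^j$, and put
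\[
H_j=\max\{H^j,\cP-j\},\qquad F_j=\max\{F^j,\cP-j\}.
\]
With the new constants, $H_j$ is elliptic and $F_j$ is admissible. Also $F_j$ satisfies (\ref{mod}), and $\sup_M|H_j-F_j|$ has $L_p$-norm at most $|f|_p$. For $|M|\ge4j/\nu$ we have $H_j=\cP-j$. So $H_j$ is Lipschitz in $t$, uniformly in $x$ and $M$. Moreover, $H_j(z,0)=0$ for $t\le0$. Finally, $H_j(\cdot,B)\to H(\cdot,B)$ in $L_p$ for every matrix field $B\in L_p$. This is clear for simple functions $B$, and extends by the uniform Lipschitz continuity in $M$.

{\bf 2. Approximate solutions.} Let $0<\delta<T$ and $\mu=\int_\delta^\infty k$. The equation $\cD^{>\delta}w=H_j(z,D^2w)$ reads
\[
\mu w(t)-H_j(t,x,D^2w(t))=\int_\delta^Tw(t-\tau)k(\tau)\,d\tau,\qquad w=0\text{ for }t\le0.
\]
We solve it with zero boundary values by (E4), on successive time intervals of length $\delta$. By the elliptic maximum principle for strong solutions, $t\mapsto w(t)\in C(\overline\Omega)$ is continuous at each step. The same principle shows that $m_h=\sup_t|w(t)-w(t-h)|_\infty$ satisfies $\mu m_h\le C_jh+m_h\int_\delta^Tk$. Thus $m_h\le C_jh/g_{1-\alpha}(T)$, independently of $\delta$.

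By (E4), $w$ is bounded with values in $H_p^2(\Omega)$, so $w\in Z_0$. Also $|\cD^{<\delta}w|\le C_j\delta^{1-\alpha}$. Choosing $\delta=\delta_j$ small, we obtain $w_j\in Z_0$ with $\cD w_j-H_j(\cdot,D^2w_j)\to0$ in $L_p$. By Theorem \ref{lp} and (\ref{emb}), $w_j\to w$ weakly in $Z_0$ and uniformly.

{\bf 3. Passage to the limit.} Let $e=\cD w-H(\cdot,D^2w)$ and $u_j=w_j-w$. Then $\cD u_j-\cP(D^2u_j)\le-e+o(1)$, where the error tends to zero in $L_p$. Almost every $z_0\in\Omega_T$ satisfies $\avg_{Q_r(z_0)}|e-e(z_0)|^p\to0$ as $r\to0$. Suppose that $e(z_0)>0$ at such a point.

Take $\zeta\in C_0^\infty(\{|z|<1\})$ with $\zeta(0)=1$, and put $\psi=\kappa r^2\zeta(r^{-1}\circ(z-z_0))$. For a small $\kappa>0$, independent of $r$, we have $\cD\psi+\cP(-D^2\psi)\le e(z_0)$. Apply Corollary \ref{abpZ} to $u_j+\psi-|u_j|_\infty$ in $Q_r(z_0)$, and let $j\to\infty$. This gives
\[
\kappa r^2\le Cr^{2-n/p}|e-e(z_0)|_{L_p(Q_r(z_0))}=o(r^2),
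\]
which is impossible. The same argument for $-u_j$ excludes $e(z_0)<0$. \qed

\section{Proof of the global solvability theorem}
{\bf 1. Reduction to zero data.} Let $\bar u\in Z$ solve $\partial_t^\alpha(\bar u-u_0)=\Delta\bar u$ with data $g,u_0$. Then $u=\bar u+w$ solves (\ref{prob}) if and only if $w\in Z_0$ solves the equation with the operator
\[
H(z,\bar u+y,D\bar u+\xi,D^2\bar u+M)-\Delta\bar u.
\]
The functions $\bar u$ and $D\bar u$ are continuous on $\overline{\Omega_T}$, and $D^2\bar u\in L_p$. So this operator satisfies (Q2) and (Q3), with principal part $F(z,\bar u+y,D\bar u+\xi,M)$ and new $K,f,\omega$. We may therefore assume that $g=0$ and $u_0=0$.

{\bf 2. Existence.} Take $\beta$ from Theorem \ref{grad}. Let $Y$ be the Banach space of functions $v$ on $\overline{\Omega_T}$ for which $v$ and $Dv$ are $\beta/2$-H\"older with respect to $d$. By (\ref{emb}), $Z_0$ is compactly embedded in $Y$. For $\sigma\in[0,1]$ put $H_\sigma=\sigma H+(1-\sigma)F$. For $v\in Y$ let $w=\Phi(v,\sigma)\in Z_0$ be the solution of
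\[
\cD w=H_\sigma(z,v,Dv,D^2w)
\]
given by Theorem \ref{frozen}. If $v$ ranges over a bounded set, the operators $F(z,v,Dv,\cdot)$ satisfy (\ref{mod}) with a common modulus. Hence $\Phi$ maps bounded sets into bounded subsets of $Z_0$.

Let $(v_j,\sigma_j)\to(v,\sigma)$. By Corollary \ref{abpZ} and dominated convergence,
\[
|\Phi(v_j,\sigma_j)-w|_\infty\le C|H_{\sigma_j}(\cdot,v_j,Dv_j,D^2w)-H_\sigma(\cdot,v,Dv,D^2w)|_p\to0.
\]
So $\Phi:Y\times[0,1]\to Y$ is continuous and compact, and $\Phi(\cdot,0)=0$. Every solution of $w=\Phi(w,\sigma)$ satisfies (\ref{ineq}) with a fixed $K_1$. By Theorem \ref{grad}, these solutions are bounded in $Y$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} yields a fixed point of $\Phi(\cdot,1)$, which solves (\ref{prob}).

{\bf 3. Uniqueness.} Assume (Q4), and let $w$ be the difference of two solutions. Then
\[
\cD w-\cM^+(D^2w)\le c\,(|w|+|Dw|)\quad\text{with some }c\in L_p(\Omega_T).
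\]
Suppose that $w\le0$ up to time $t_1-\tau$, and that its maximum $m$ up to time $t_1$ is positive. On the set $\Sigma$ of Corollary \ref{abpZ} we have $|w|+|Dw|\le Cm$. Therefore $m\le C\tau^{\alpha-(\alpha N+1)/p}|c|_p\,m$, which is false for a fixed small $\tau$. By induction $w\le0$, and by symmetry $w=0$. This proves Theorem \ref{main}. \qed

\noindent{\em Proof of Corollary \ref{cor}.} Let $\chi_R$ be smooth and bounded, with bounded derivative and $\chi_R(y)=y$ for $|y|\le R$. Equation (\ref{zach}) with the coefficients $a_{ij}\circ\chi_R$, written in nondivergence form, satisfies (Q2) and (Q3). So it has a solution in $Z$. The sup-bound of \cite{Z08}, see \cite[Theorem 2.1]{Z12}, depends on the coefficients only through $\nu$. For large $R$ we therefore obtain a solution of (\ref{zach}).

Let $w$ be the difference of two solutions. We test its equation with $w$, using that both gradients are bounded and that $\int_0^\tau(\cD w,w)_{L_2}\,dt\ge\frac12g_{1-\alpha}(\tau)|w|_{L_2(\Omega_\tau)}^2$, see \cite[Theorem 2.4]{Z12}. After Young's inequality this gives $g_{1-\alpha}(\tau)|w|_{L_2(\Omega_\tau)}^2\le C|w|_{L_2(\Omega_\tau)}^2$. So $w=0$ up to a fixed small time, and we repeat the argument. \qed

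\section{Sharpness of the exponent}
{\em Proof of Theorem \ref{sharp}.} We use the planar $m$-harmonic functions of \cite{Ar,IM}. For each $m>2$ there is a solution $v$ of $\mathrm{div}(|Dv|^{m-2}Dv)=0$ that is smooth with $Dv\ne0$ in $\iR^2\setminus\{0\}$ and is homogeneous of degree
\[
\kappa(m)=\frac{7m-6+\sqrt{m^2+12m-12}}{6(m-1)}.
\]
These degrees fill the interval $(4/3,2)$. As $p>3$, we can choose $m$ with $\kappa(m)=2-2/p$. Then $|D^2v|^p$ is homogeneous of degree $-2$.

Regard $v$ as a function of $x'=(x_1,x_2)$ in $\iR^N$. Let $a(\xi)$ be the coefficient matrix in (\ref{ex}), and put $a^0(\xi)=\lim_{\lambda\to\infty}a(\lambda\xi)$. Then $a^0(Dv):D^2v=0$ for $x'\ne0$, and $|a^0(\xi)-a^0(\xi')|\le C|\xi-\xi'|/|\xi'|$.

Take $0\le\zeta\in C_0^\infty(\iR^{1+N})$, equal to $1$ near the origin. Take $\eta\in C^\infty(\iR^2)$, equal to $0$ for $|x'|\le1$ and to $1$ for $|x'|\ge2$. The function $\psi=\zeta\,\eta(x'/\eps)\,v$ satisfies $|D^2\psi|_p^p\ge c\log(1/\eps)$ for small $\eps$, while $\cD\psi$ stays bounded in $L_p(\iR^{1+N})$.

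The term $a^0(D\psi):D^2\psi$ stays bounded in $L_p$ as well. Indeed, for $|x'|\le2\eps$ we have $|D^2\psi|\le C\eps^{-2/p}$. For $|x'|>2\eps$ we have $D^2\psi=\zeta D^2v+O(1)$ and $\zeta|a^0(D\psi)-a^0(Dv)|\le C|x'|$, so the term is bounded pointwise there. After normalizing, we obtain $\psi_j\in C_0^\infty(\iR^{1+N})$ with
\[
|D^2\psi_j|_p=1,\qquad|\cD\psi_j-a^0(D\psi_j):D^2\psi_j|_p<2^{-j}.
\]

Fix $x_0\in\Omega$ and put $z_j=(T-2^{-j}T,x_0)$ and $u_j(z)=r_j^{2-n/p}\psi_j(r_j^{-1}\circ(z-z_j))$ for $j\ge1$. This scaling preserves both norms. It multiplies the gradient by $r_j^{1-n/p}$, which tends to infinity as $r_j\to0$ because $p<n$. By dominated convergence we can choose $r_j$ so small that $f_j=\cD u_j-a(Du_j):D^2u_j$ satisfies $|f_j|_p<2^{-j}$. We can also arrange that the $u_j$ are supported in $\Omega_T$, in disjoint time intervals.

Then $f=\sum f_j$ belongs to $L_p(\Omega_T)$. The function $u=\sum u_j$ is a smooth solution of (\ref{ex}) for $t<T$, and $D^2u\notin L_p(\Omega_T)$. Suppose that $\tilde u\in Z_0$ were a solution. On each $\Omega_\tau$ with $\tau<T$ the Hessian $D^2u$ is bounded, so $w=\pm(\tilde u-u)$ satisfies $\cD w-\cM^+(D^2w)\le C_\tau|Dw|$. From this point on, Part 3 of Section 7 needs only $p>N+1/\alpha$. It gives $\tilde u=u$, a contradiction. \qed

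\end{document}
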